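\documentclass[prd,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{result}{Result}
\begin{document}
\title{Uniqueness of the $SU(2)$ isolated horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In real Sen-Ashtekar-Immirzi-Barbero (SAIB) variables, the horizon term in the symplectic structure of a Schwarzschild black hole takes the $SU(2)$ Chern-Simons form. Its coefficient depends on a boost parameter $\sigma$ and has a pole at $\sigma^2=(1+\gamma^2)^{-1}$. We prove that this one-parameter family is the only example among vacuum isolated horizons, subject to a trapping condition if the cosmological constant is positive. No symmetry is assumed, and both the cross-section of the horizon and the boost of the slice are arbitrary. The trapping condition cannot be dropped, since distorted examples branch off cosmological horizons. On an axisymmetric cross-section with non-zero angular momentum, the SAIB curvature can be a constant multiple of the flux only if it vanishes, so rotation forces the coefficient onto its pole. Changing the connection locally does not help: there are vacuum horizons arbitrarily close to Schwarzschild on which no single locally constructed $SU(2)$ connection gives the Chern-Simons form, at any level. The symplectic structure itself is finite for every $\sigma$.
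\end{abstract}
\maketitle

\section{Introduction}
In loop quantum gravity, black hole entropy is computed by counting the states of a Chern-Simons theory on an isolated horizon (IH) \cite{abck,km98}. The bulk variables are the flux $\Sigma$ and the real Sen-Ashtekar-Immirzi-Barbero (SAIB) connection, which contains the Barbero-Immirzi parameter $\gamma$. The $SU(2)$ version of the calculation \cite{enpp,km11} rests on two classical statements about the pullback $\cA$ of this connection to a cross-section, or cut, $S$ of the horizon. The first is the boundary condition
\begin{equation}
F^i(\cA)=-\frac c2\,\Sigma^i,\qquad c\ \text{constant}.\label{bc}
\end{equation}
The second is that the horizon contributes the Chern-Simons term $-(2/c)\int_S\delta_1\cA^i\wedge\delta_2\cA_i$ to the symplectic structure.

The SAIB connection is not the pullback of a spacetime connection \cite{samuel}, so both statements depend on the slice. Majhi \cite{majhi} worked out this dependence for the round cuts of the Schwarzschild horizon, of area $A_{IH}$, and found
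\begin{equation}
c=\frac{4\pi}{A_{IH}}\left[1-(1+\gamma^2)\sigma^2\right].\label{csigma}
\end{equation}
Here $\sigma$ relates the boost of the slice to the null generator, and the laws of mechanics do not fix it. He concluded that the symplectic structure diverges at $\sigma^2=(1+\gamma^2)^{-1}$, and that this value must be removed by hand.

Less is known without spherical symmetry. Perez and Pranzetti \cite{pp} described non-rotating distorted horizons, on their preferred cuts, by two $SU(2)$ Chern-Simons theories. They also observed that rotation is in conflict with diffeomorphism invariance at the horizon. R\"oken \cite{roken} found that eq.~(\ref{bc}) fails for one slicing of the Kerr horizon. Frodden et al.\ \cite{fppr} gave a heuristic reason for this failure and introduced a connection that is singular at the poles. A level that varies with latitude has also been proposed \cite{nanda}. In the $U(1)$ framework, distortion is handled by a connection that depends non-locally on the horizon metric \cite{aev,be}.

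These works leave a question open. The constant $\sigma$ is a small part of the freedom in the slice, which consists of two arbitrary functions on the sphere: the position of the cut and the boost. Can this freedom, or a local redefinition of the connection, restore the Chern-Simons form on other horizons? We show that it cannot.
\begin{itemize}
\item Among vacuum black hole horizons, with all their cuts and boosts, the SAIB connection gives the Chern-Simons form only in the family (\ref{csigma}) (Result \ref{r3}).
\item On an axisymmetric cut with angular momentum $J$, eq.~(\ref{bc}) alone implies $cJ=0$ (Result \ref{r5}).
\item Some horizons arbitrarily close to Schwarzschild admit no single local connection that gives the Chern-Simons form (Result \ref{r6}).
\end{itemize}
Along the way we find that the pole cancels in the symplectic structure. The weakness of the usual classical setup is therefore its restriction to spherical symmetry, and not a divergence.

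In section \ref{geometry} we describe an arbitrary cut and derive an integral inequality. In section \ref{canonical} we reduce the Chern-Simons form to field equations on the cut. Section \ref{beyond} contains the proofs of the three statements above. Section \ref{entropy} concerns the entropy, and section \ref{conclusion} summarizes the results and their limits. Throughout, $\gamma$ is real and non-zero, all fields are smooth, and the time gauge is used.

\section{Geometry of a cut of the horizon}\label{geometry}
In this section we express the IH conditions through the fields that a spatial slice induces on the horizon.

\subsection{Data induced by a slice}
Let $\Delta\cong S^2\times\mathbb R$ be an IH in the sense of \cite{abl}. Its null normal $\ell$ is defined up to a constant factor, and its surface gravity $\kappa$ is constant by the zeroth law. A spacelike slice $M$, with future unit normal $u$, ends on $\Delta$ in a cut $S$. Let $r$ be the unit normal of $S$ pointing into $M$, so that $u+r$ is tangent to $\Delta$. We orient $S$ by $r$.

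The cut has a metric $q$, with area form $\epsilon$, derivative $\nabla$ and Gauss curvature $\cK$. It also carries a symmetric tensor $B$, a one-form $\omega$ and a positive function $\nu$:
\begin{equation}
B_{AB}={}^{4}\nabla_A r_B,\qquad \omega_A=r^b\,{}^{4}\nabla_Au_b,\qquad \ell=\nu\,(u+r),
\end{equation}
where $A,B$ are indices tangent to $S$. Since $u+r$ has neither expansion nor shear, the extrinsic curvature of $M$ has the components $K_{AB}=-B_{AB}$ and $K_{Ar}=\omega_A$.

We raise and lower indices with $q$ and integrate functions against $\epsilon$. The rotation of tangent vectors by $\pi/2$ is denoted by $I$. For a symmetric tensor $X$ we write $\tilde X=(\tr X)q-X$.

The rotation one-form of $\ell$ on $S$ is $\varpi=\omega+d\ln\nu$. The transverse null normal $(u-r)/2\nu$ has second fundamental form $-B/\nu$, and on an IH this tensor is Lie dragged by $\ell$. Hence eq.~(3.7) of \cite{abl} gives
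\begin{equation}
-\frac{\kappa}{\nu}B_{AB}=\nabla_{(A}\varpi_{B)}+\varpi_A\varpi_B-\frac12\cK\, q_{AB}+\frac12R_{AB},
\end{equation}
where $R_{AB}$ is the spacetime Ricci tensor restricted to $S$. When $R_{AB}=\Lambda q_{AB}$, this reads
\begin{equation}
\kappa B_{AB}=\frac12(\cK-\Lambda)\,\nu\, q_{AB}-D_{(A}D_{B)}\nu,\qquad D:=\nabla+\omega.\label{ih}
\end{equation}
For $\kappa\neq0$ the fields $q$ and $\varpi$ are free data, and eq.~(\ref{ih}) completes them to an IH geometry \cite{abl}. Our examples will be given at the level of horizon geometry, since nothing else enters the statements.

The uniqueness theorem will use the following assumption.
\begin{itemize}
\item[(H)] $R_{AB}=\Lambda q_{AB}$ with $\Lambda$ constant. If $\Lambda>0$, then $\cK>\Lambda$ everywhere.
\end{itemize}
It holds for every vacuum IH whose cosmological constant is not positive. On a non-rotating horizon with $\kappa>0$, the inequality $\cK>\Lambda$ says that the cuts with $\varpi=0$ have negative inward expansion. A Maxwell field of uniform magnitude is allowed, since it only shifts $\Lambda$.

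\subsection{Non-rotating horizons}
Suppose that $d\omega=0$, a condition that is independent of the cut and the boost. Then $\omega=dm$ for some function $m$. We define
\begin{equation}
f=e^m\nu,\qquad g=\frac12(\cK-\Lambda)f,\qquad P=g\,q-\nabla\nabla f,\qquad C=\tilde P.
\end{equation}
Eq.~(\ref{ih}) becomes $\kappa B=e^{-m}P$. Using $\dv\nabla\nabla f=\nabla\nabla^2f+\cK\nabla f$, we find
\begin{equation}
\eta:=\dv C=\nabla g+\cK\nabla f=\frac{\nabla a}{2f^2},\qquad a:=\Big(\cK-\frac\Lambda3\Big)f^3.\label{eta}
\end{equation}

\subsection{An integral inequality}
Assume that $g>0$ and that $P$ is positive definite, and put $h=\sqrt{\det P}$. Since $\tr C=\tr P$ and $C^{AB}P_{AB}=2h^2$, we have
\begin{equation}
\dv\big(h^{-1}C\nabla f\big)=h^{-1}\Big[(\eta-C\nabla\ln h)\cdot\nabla f+g\tr P-2h^2\Big].
\end{equation}
We integrate this over $S$ and use $\int_S(\tr P-2g)=-\int_S\nabla^2f=0$. The outcome is
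\begin{equation}
\int_S h^{-1}\,(C\nabla\ln h-\eta)\cdot\nabla f=\int_S\Big(1+\frac gh\Big)(\tr P-2h)\ \geq\ 0,\label{ineq}
\end{equation}
where the last step is the inequality between the arithmetic and geometric means of the eigenvalues of $P$. The method is modelled on the use of Minkowski formulae in the rigidity of convex surfaces; see \cite{wwz} for spacetime versions of those formulae.

\section{Symplectic structure in the canonical framework}\label{canonical}
In this section we find the exact conditions under which the horizon term has the Chern-Simons form. They apply to any connection on $S$, and eq.~(\ref{ih}) is not needed to derive them.

\subsection{The SAIB connection and the horizon term}
For $\mathbb R^3$-valued forms we write $v\cdot w=v^i\wedge w^i$ and $(v\times w)^i=\epsilon^{ijk}v^j\wedge w^k$. Let $e$ be a global co-triad on $M$, with spin connection $\Gamma$. As in \cite{enpp,majhi}, we set
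\begin{equation}
\Sigma=e\times e,\qquad A=\Gamma+\gamma K,\qquad F(A)=dA+\tfrac12A\times A.
\end{equation}
The symplectic structure is the one used in \cite{enpp,pp}, namely $16\pi G\,\Omega=\int_M(\delta_1\Sigma\cdot\delta_2K-\delta_2\Sigma\cdot\delta_1K)$. Varying $de+\Gamma\times e=0$ gives the standard identity $\Sigma\cdot\delta\Gamma=d(e\cdot\delta e)$ \cite{thiemann}. With the usual fall-off at infinity, it follows that
\begin{equation}
16\pi G\gamma\,\Omega(\delta_1,\delta_2)=\int_M(\delta_1\Sigma\cdot\delta_2A-\delta_2\Sigma\cdot\delta_1A)+2\int_S\delta_1e\cdot\delta_2e.\label{omega}
\end{equation}
The last integral is the horizon term. From now on all forms are pulled back to $S$.

The admissible variations on $S$ are linear combinations of internal rotations and tangential diffeomorphisms \cite{enpp}. On $e$ and on an $SU(2)$ connection $\cA$ they act by
\begin{equation}
\delta_\alpha e=\alpha\times e,\quad\delta_\alpha\cA=-d_\cA\alpha,\qquad\qquad\delta_\xi e=\cL_\xi e,\quad\delta_\xi\cA=\cL_\xi\cA.
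\end{equation}
For a real constant $c$, define
\begin{equation}
W(\delta_1,\delta_2):=\int_S\delta_1\cA\cdot\delta_2\cA+c\int_S\delta_1e\cdot\delta_2e.
\end{equation}
We say that $\cA$ {\it represents the horizon term with coupling} $c\neq0$ if $W=0$ for all admissible variations. This is precisely the condition for the last term of eq.~(\ref{omega}) to equal $-(2/c)\int_S\delta_1\cA\cdot\delta_2\cA$, the expression studied in \cite{enpp,majhi}. Allowing further variations would only strengthen the condition.

\subsection{Connections on a 2-sphere}
The triad turns $r$ into an internal unit vector and identifies $TS$ with the plane orthogonal to it. Thus $\Sigma=2\epsilon\,r$ and $Iv=r\times v$. Let $\Gamma_0$ be the connection that preserves $r$ and induces $\nabla$ on $TS$. Its exterior derivative $d_0$ satisfies $d_0e=0$, and its curvature is $-\cK\epsilon\,r$.

Every $SU(2)$ connection on $S$ has a unique decomposition
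\begin{equation}
\cA=\Gamma_0+\tau\,r+Ze,\label{decomp}
\end{equation}
where $\tau$ is a one-form and $Z$ is an endomorphism of $TS$. Inserting this in the definitions gives
\begin{align}
Q&:=F(\cA)+\frac c2\Sigma=\big(c-\cK+*d\tau+\det Z\big)\,\epsilon\,r+d_0(Ze)+\tau\wedge IZe,\label{Q}\\
T&:=d_\cA e=\tau\wedge Ie+Ze\times e.\label{T}
\end{align}
The last two terms of $Q$ are orthogonal to $r$, and the last term of $T$ is parallel to $r$. The boundary condition (\ref{bc}) is $Q=0$.

For the SAIB connection, $d_\Gamma r=Be$ implies $\Gamma=\Gamma_0+IBe$. Moreover $K=\omega\,r-Be$. Therefore
\begin{equation}
\tau=\gamma\omega,\qquad Z=(I-\gamma)B.\label{saib}
\end{equation}
A symmetric tensor $X$ obeys $d_0(Xe)=(I\dv\tilde X)\,\epsilon$ and $\omega\wedge Xe=(I\tilde X\omega)\,\epsilon$, as one sees in an orthonormal frame. Since $I-\gamma$ is invertible, the SAIB connection satisfies eq.~(\ref{bc}) if and only if
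\begin{align}
\cK-\gamma*d\omega-(1+\gamma^2)\det B&=c,\label{gauss}\\
\dv\tilde B+\gamma I\tilde B\omega&=0.\label{codazzi}
\end{align}

\subsection{A criterion for the Chern-Simons form}
We evaluate $W$ first with one internal rotation. We have $\delta F=d_\cA\delta\cA$ and $\delta\Sigma=2e\times\delta e$, so an integration by parts gives
\begin{equation}
W(\delta_\alpha,\delta)=\int_S\alpha\cdot\delta Q,\qquad\text{and in particular}\qquad W(\delta_\alpha,\delta_\beta)=\int_S(\alpha\times\beta)\cdot Q.\label{Wgauge}
\end{equation}

Next we take two diffeomorphisms and put $\zeta=[\xi_1,\xi_2]$. For any $\mathbb R^3$-valued one-form $b$, integration by parts, antisymmetry in $\xi_1,\xi_2$ and Cartan's formula give
\begin{equation}
\int_S\cL_{\xi_1}b\cdot\cL_{\xi_2}b=-\frac12\int_Sb\cdot\cL_\zeta b=-\int_Sb(\zeta)\cdot db.
\end{equation}
The three-forms $\cA\cdot(\cA\times\cA)$ and $e\cdot(\cA\times e)$ vanish on $S$. Contracting them with $\zeta$, we obtain
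\begin{equation}
\cA(\zeta)\cdot d\cA=\cA(\zeta)\cdot F,\qquad e(\zeta)\cdot de=e(\zeta)\cdot T+\tfrac12\cA(\zeta)\cdot\Sigma.
\end{equation}
By eq.~(\ref{T}), $e(\zeta)\cdot T=-\tau(\zeta)\,\epsilon$. Consequently
\begin{equation}
W(\delta_{\xi_1},\delta_{\xi_2})=-\int_S\cA(\zeta)\cdot Q+c\int_S\tau(\zeta).\label{Wdiff}
\end{equation}

Suppose that $W=0$ and $c\neq0$. Eq.~(\ref{Wgauge}) gives $Q=0$, and then eq.~(\ref{Wdiff}) shows that $\int_S\tau(\zeta)$ vanishes on all commutators. Commutators span all vector fields. Indeed, for a function $\chi$ supported in a chart with a coordinate $y$,
\[
2\chi\,\partial_y=[\partial_y,y\chi\,\partial_y]-[y\,\partial_y,\chi\,\partial_y],
\]
where $\partial_y$ and $y\partial_y$ may be cut off outside the support of $\chi$. Hence $\tau=0$. Conversely, $Q=0$ implies $\delta Q=0$ for every admissible variation, so $Q=0$ and $\tau=0$ together give $W=0$. We have proved:
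\begin{result}\label{r1}
A connection $\cA$ represents the horizon term with coupling $c\neq0$ if and only if $Q=0$ and $\tau=0$.
\end{result}
For the SAIB connection, $\tau=0$ means $\omega=0$. This is the condition that Perez and Pranzetti \cite{pp} obtained from diffeomorphism invariance.

\subsection{Round cuts and the pole}
Let $q$ be round with radius $R$, let $\omega=0$, and let $\nu$ be constant. Under (H), eq.~(\ref{ih}) implies $\kappa\neq0$ and
\begin{equation}
B=\frac\sigma R\,q,\qquad\sigma:=\frac{\nu\,(1-\Lambda R^2)}{2\kappa R}.\label{round}
\end{equation}
We call such a configuration {\it spherical}. Its horizon geometry is that of the Schwarzschild solution, or of its analogue with charge or cosmological constant. Eqs.~(\ref{gauss}) and (\ref{codazzi}) hold with $c$ given by eq.~(\ref{csigma}). For $\Lambda=0$ and $\kappa=1/2R$ we have $\sigma=\nu$, which is the parameter of \cite{majhi}. Two remarks follow.
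\begin{itemize}
\item On a spherical configuration, $\int_S\delta_1\cA\cdot\delta_2\cA=-c\int_S\delta_1e\cdot\delta_2e$, as was already found in \cite{enpp}. For given $\alpha$ and $\xi$, the last integral does not depend on $\sigma$. The pole of $1/c$ thus multiplies a zero, and the horizon term is finite and the same for all $\sigma$, contrary to the conclusion of \cite{majhi}.
\item At $c=0$ the connection is flat. By eqs.~(\ref{Wgauge}) and (\ref{Wdiff}), $\int_S\delta_1\cA\cdot\delta_2\cA$ then vanishes on all admissible variations. The horizon term still exists at this value of $\sigma$, but it cannot be written in terms of $\cA$.
\end{itemize}

\section{Beyond spherical symmetry}\label{beyond}
We now ask which other horizons, cuts and connections meet the criterion. A cut will be called axisymmetric if $q,\omega,B,\nu$ are invariant under a rotation field $\varphi$ with period $2\pi$.

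\subsection{Uniqueness}
Assume (H) and $d\omega=0$, and suppose that the SAIB connection satisfies eq.~(\ref{bc}) for some real $c$. Substituting $\kappa B=e^{-m}P$ in eqs.~(\ref{gauss}) and (\ref{codazzi}), we obtain
\begin{align}
(1+\gamma^2)\,e^{-2m}\det P&=\kappa^2(\cK-c),\label{g2}\\
\eta&=(1-\gamma I)\,C\nabla m.\label{c2}
\end{align}
These equations hold for $\kappa=0$ as well. We solve them in four steps.

{\it Step 1. If $a$ or $\cK$ is constant, then $g>0$, $P>0$ and $\cK>c$.}
Suppose first that $a$ is constant, so that $\cK=af^{-3}+\Lambda/3$. For $\Lambda>0$, (H) gives $a>0$ and $g>0$. For $\Lambda\leq0$, the Gauss-Bonnet theorem gives $a\int_Sf^{-3}=4\pi-\Lambda A_{IH}/3>0$. Hence $a>0$ and $\cK-\Lambda=af^{-3}-2\Lambda/3>0$. If instead $\cK$ is constant, then it is positive, and (H) again gives $g>0$.

In both cases $\cK$ takes its least value at a point where $f$ is largest. At that point $P\geq g\,q>0$, so eq.~(\ref{g2}) gives $\kappa^2(\cK-c)>0$ there, and therefore everywhere. Thus $\det P$ is positive on $S$. Since $S$ is connected, $P$ is positive definite, and so is $C$. The inequality (\ref{ineq}) is now available.

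{\it Step 2. If $a$ is constant, the configuration is spherical.}
Here $\eta=0$ by eq.~(\ref{eta}). Both $1-\gamma I$ and $C$ are invertible, so eq.~(\ref{c2}) makes $m$ constant. Eq.~(\ref{g2}) then gives
\begin{equation}
\nabla\ln h=\frac{\nabla\cK}{2(\cK-c)}=-\frac{3a\,\nabla f}{2f^4(\cK-c)}.
\end{equation}
The inequality (\ref{ineq}) becomes
\begin{equation}
-\int_S\frac{3a\;\nabla f\cdot C\nabla f}{2hf^4(\cK-c)}\ \geq\ 0.
\end{equation}
By Step 1 the integrand is positive wherever $\nabla f\neq0$. So $f$ is constant, and with it $\cK$ and $\nu$.

{\it Step 3. If $\cK$ is constant, so is $a$.}
Now $\eta=\frac12(3\cK-\Lambda)\nabla f$ with $3\cK-\Lambda>0$. Eq.~(\ref{g2}) gives $\nabla\ln h=\nabla m$, and eq.~(\ref{c2}) gives $C\nabla m=(1+\gamma I)\eta/(1+\gamma^2)$. Since $I\nabla f\cdot\nabla f=0$, the inequality (\ref{ineq}) becomes
\begin{equation}
-\frac{\gamma^2}{1+\gamma^2}\,\frac{3\cK-\Lambda}{2}\int_Sh^{-1}|\nabla f|^2\ \geq\ 0.
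\end{equation}
Hence $f$ is constant, and so is $a$.

{\it Step 4. Three further conditions that make $a$ constant.}
By eqs.~(\ref{eta}) and (\ref{c2}), it suffices to show that $C\nabla m=0$. This is immediate if $\omega=0$.

If the cut is axisymmetric, then $\omega(\varphi)$ is constant, because $\omega$ is closed and invariant. It vanishes at the poles, so $m$ and $f$ are invariant. Both $\eta$ and $C\nabla m$ therefore point along the meridians. The azimuthal component of eq.~(\ref{c2}) gives $\gamma\,C\nabla m=0$.

Finally, suppose that the eigenvalues $k_1,k_2$ of $B$ satisfy everywhere
\begin{equation}
\sqrt{1+\gamma^2}\;|k_1-k_2|<|\gamma|\,|k_1+k_2|.\label{pinch}
\end{equation}
If $\kappa=0$, then $C=0$. Otherwise we use $\int_Sdm\wedge da=0$, which by eqs.~(\ref{eta}) and (\ref{c2}) reads
\begin{equation}
\int_Sf^2\big(I\nabla m-\gamma\nabla m\big)\cdot C\nabla m=0.
\end{equation}
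The eigenvalues of this quadratic form in $\nabla m$ are $\frac12\kappa e^mf^2\big[-\gamma(k_1+k_2)\pm\sqrt{1+\gamma^2}\,|k_1-k_2|\big]$. By (\ref{pinch}) they have one sign on $S$, so $\nabla m=0$.

The four steps establish the following.
\begin{result}\label{r2}
Let a non-rotating IH satisfy (H), and let the SAIB connection obey eq.~(\ref{bc}) on a cut, for some real $c$. The configuration is spherical if any one of these conditions holds: (i) $\omega=0$; (ii) $q$ is round; (iii) the cut is axisymmetric; (iv) $B$ satisfies (\ref{pinch}).
\end{result}
Case (ii) finds all solutions of eq.~(\ref{bc}) on the Schwarzschild horizon. In \cite{majhi} the cut was taken to be round from the outset.

Now let the horizon be arbitrary, possibly rotating or extremal. If the SAIB connection represents the horizon term, Result \ref{r1} gives both $\omega=0$ and eq.~(\ref{bc}), so case (i) applies. The converse was checked in eq.~(\ref{round}). This is our main theorem.
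\begin{result}\label{r3}
Let an IH satisfy (H), and let $M$ be any spacelike slice ending on any cut. The pullback of the SAIB connection represents the horizon term if and only if the configuration is spherical and $\sigma^2\neq(1+\gamma^2)^{-1}$. The coupling is then given by eq.~(\ref{csigma}).
\end{result}

\subsection{Cosmological horizons}
The inequality in (H) is necessary for this theorem. To see this, take a cosmological horizon of unit radius in the Schwarzschild-de Sitter family, so that $1<\Lambda<3$. We set $\omega=0$, $a=1-\Lambda/3$, $g_0=(1-\Lambda)/2<0$ and $s=\kappa^2/(1+\gamma^2)$, and choose $c=1-g_0^2/s$.

Write $q=e^{2w}q_0$, with $q_0$ the unit round metric, and $f=\nu=1+\phi$. Let $\hat\cK(f)=af^{-3}+\Lambda/3$. Eqs.~(\ref{c2}) and (\ref{g2}) are satisfied if
\begin{equation}
e^{-2w}(1-\nabla_0^2w)=\hat\cK(f),\qquad
\det\Big(\tfrac12\big[\hat\cK(f)-\Lambda\big]f\,q-\nabla\nabla f\Big)=g_0^2+s\big[\hat\cK(f)-1\big].\label{system}
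\end{equation}
Here the determinant is taken with respect to $q$. The pair $(w,\phi)=0$ is a solution for every $s>0$.

We regard (\ref{system}) as a smooth map from $C^{2,1/2}$ to $C^{0,1/2}$ on axisymmetric functions that are even under the equatorial reflection. Its linearization at $0$ is
\begin{equation}
(w,\phi)\mapsto\Big(-(\nabla_0^2+2)w+3a\phi,\ \ -g_0(\nabla_0^2+2)\phi+3as\phi\Big),
\end{equation}
a Fredholm operator of index zero. On the harmonic of even degree $l$, the operator $-(\nabla_0^2+2)$ has the non-zero eigenvalue $\lambda_l=(l-1)(l+2)$. Fix an even $l\geq2$. At $s=-g_0\lambda_l/3a>0$ the kernel is spanned by one vector $X_0$, whose $\phi$-component is that harmonic. The $s$-derivative of the linearization maps $X_0$ to $(0,3a\phi)$, which is not in the range.

Under these conditions, the Crandall-Rabinowitz theorem \cite{cr} gives a curve of solutions $(w,\phi)=tX_0+o(t)$, along which $s$ tends to the stated value as $t\to0$. The solutions are smooth by elliptic regularity, and $\cK=\hat\cK(f)$ is not constant for small $t\neq0$. At the branch point $(1+\gamma^2)\sigma^2=g_0^2/s\leq1/8$, so $c\neq0$ nearby. With Result \ref{r1}, this proves:
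\begin{result}\label{r4}
For $1<\Lambda<3$ and each even $l\geq2$, a family of distorted vacuum IH geometries, on which the SAIB connection represents the horizon term, branches off the unit cosmological horizon at
\[
(1+\gamma^2)\sigma^2=\frac{(\Lambda-1)(3-\Lambda)}{2(l-1)(l+2)}.
\]
\end{result}

\subsection{Rotating horizons}
By Result \ref{r1}, the SAIB connection cannot represent the horizon term on a rotating horizon. One might hope to avoid this by giving up tangential diffeomorphisms. However, eq.~(\ref{Wgauge}) shows that internal rotations alone still require eq.~(\ref{bc}). We therefore examine that equation by itself.

An axisymmetric metric can be written as
\begin{equation}
q=\frac{dx^2}{Y(x)}+Y(x)\,d\varphi^2,\qquad x_-\leq x\leq x_+,\qquad Y(x_\pm)=0,\quad Y'(x_\pm)=\mp2.
\end{equation}
Then $\epsilon=dx\wedge d\varphi$ and $\cK=-Y''/2$. Away from the poles we choose the gauge $r=(1,0,0)$, $e=(0,dx/\sqrt Y,\sqrt Yd\varphi)$, in which $\Gamma_0=\frac12Y'd\varphi\,r$.

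Consider any connection (\ref{decomp}) with invariant $\tau$ and $Z$. Its components do not depend on $\varphi$, so $F_{x\varphi}=\partial_x\cA_\varphi+\cA_x\times\cA_\varphi$. Hence
\begin{equation}
\cA_\varphi\cdot Q_{x\varphi}=\frac12\,\partial_x\big(|\cA_\varphi|^2+cY\big)+c\,\tau_\varphi,\qquad
|\cA_\varphi|^2=\big(\tfrac12Y'+\tau_\varphi\big)^2+|Z\varphi|^2.\label{first}
\end{equation}
The field $\varphi$ vanishes at the poles, so $|\cA_\varphi|^2+cY$ tends to $1$ at both ends of the interval. For the SAIB connection we have $\tau=\gamma\omega$, and the angular momentum is $J=-(8\pi G)^{-1}\int_S\omega(\varphi)$ \cite{ablmech}. Integrating eq.~(\ref{first}) gives the exact sum rule
\begin{equation}
\int_S\cA_\varphi\cdot\Big(F(\cA)+\frac c2\Sigma\Big)=-8\pi G\gamma\,c\,J.\label{sum}
\end{equation}
As a check, take the slowly rotating Kerr data in eqs.~(18) and (19) of \cite{roken}, with $c=(1-\gamma^2)/2r_+^2$. To first order in the Kerr parameter $a_K$, both sides equal $-2\pi\gamma(1-\gamma^2)a_K/r_+$.

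Neither (H) nor eq.~(\ref{ih}) entered the derivation. We conclude:
\begin{result}\label{r5}
On an axisymmetric cut of any non-expanding horizon, with any matter content, the boundary condition (\ref{bc}) for the SAIB connection implies $cJ=0$.
\end{result}
Two remarks are in order.
\begin{itemize}
\item For Schwarzschild, $c=0$ singles out one boost, which can be discarded. For $J\neq0$ it is the only possibility. In particular, no axisymmetric slice of a rotating Kerr-Newman horizon satisfies eq.~(\ref{bc}) with a finite coefficient $1/c$. Eq.~(\ref{sum}) is a precise classical counterpart of the heuristic argument in \cite{fppr}.
\item The case $c=0$, $J\neq0$ does occur for weakly isolated horizons, on which $q,\omega,B$ are free data \cite{abl}. Take $Y=1-x^2$ and $b=(\cosh t+x\sinh t)^{-1}$, with $B=(1+\gamma^2)^{-1/2}b\,q$ and $\gamma\omega=I\nabla\ln b$. Eq.~(\ref{codazzi}) holds, and eq.~(\ref{gauss}) with $c=0$ is the identity $1-\nabla^2\ln b=b^2$. Since $\gamma\omega_\varphi=-Yb\sinh t$, we have $J\neq0$ for $t\neq0$.
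\end{itemize}

\subsection{Other local connections}
It remains to ask whether another connection can take the place of the SAIB connection. We call a connection (\ref{decomp}) {\it local} if $\tau$ and $Z$ are preserved by every orientation-preserving isometry between open subsets of $S$ that preserves $\omega$, $B$ and $\nu$. This class contains every connection built covariantly from these fields and their derivatives of any order. The construction may be non-polynomial, and it may involve global constants such as $A_{IH}$ and $\sigma$.

We deform the Schwarzschild horizon of radius $R$ by taking
\begin{equation}
Y=R^2-\frac{x^2}{R^2}+t\,\chi(x),\qquad|x|\leq R^2.
\end{equation}
Here $t\neq0$ is small, and $\chi$ is a smooth function that vanishes near the poles and equals $1$ in a band around the equator. The area remains $4\pi R^2$. We keep $\omega=0$, $\Lambda=0$ and the constants $\nu,\kappa$. Eq.~(\ref{ih}) then defines a vacuum IH geometry with $B=(\nu\cK/2\kappa)\,q$. In the band,
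\begin{equation}
\cK=\frac1{R^2},\qquad\frac14Y'^2+\cK Y=1+\frac t{R^2}.\label{band}
\end{equation}

Suppose that a local connection represents the horizon term. By Result \ref{r1} it has $Q=0$ and $\tau=0$, and by locality $Z$ is axisymmetric. Integrating eq.~(\ref{first}) from a pole gives
\begin{equation}
\frac14Y'^2+|Z\varphi|^2+cY=1\label{integral}
\end{equation}
on the whole sphere.

In the band the curvature is constant and $B$ is a constant multiple of $q$. Rotations about any point of the band are therefore local isometries that preserve all the data. So $Z$ commutes with rotations there, which means that $Z=z_1+z_2I$ with real $z_1,z_2$. It follows that $|Z\varphi|^2=Y\det Z$, while eq.~(\ref{Q}) gives $\det Z=\cK-c$. Eq.~(\ref{integral}) becomes $\frac14Y'^2+\cK Y=1$, which contradicts eq.~(\ref{band}). Hence:
\begin{result}\label{r6}
Every $C^\infty$ neighbourhood of a spherical Schwarzschild configuration contains a cut of a non-rotating vacuum IH geometry, of the same area, on which no local $SU(2)$ connection represents the horizon term for any coupling.
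\end{result}
The two Chern-Simons theories of \cite{pp} therefore cannot be reduced to one by any local change of variables. A single $SU(2)$ connection that works for all distorted horizons must be non-local, as the $U(1)$ connections of \cite{aev,be} are.

\section{Remarks on entropy calculation}\label{entropy}
We compare the horizon term with the Chern-Simons symplectic form $(\hbar k/4\pi)\int_S\delta_1\cA\cdot\delta_2\cA$. For $\gamma>0$ and $\ell_p^2=G\hbar$, this gives
\begin{equation}
|k|=\frac1{2\gamma\ell_p^2|c|}=\frac{A_{IH}}{8\pi\gamma\ell_p^2\,|1-(1+\gamma^2)\sigma^2|},
\end{equation}
which we take to be an integer. Ref.~\cite{majhi} contrasts this $\sigma$-dependent level with the fixed level $A_{IH}/4\pi\gamma\ell_p^2$ of \cite{km11}. The discussion above bears on that comparison in two ways.
\begin{itemize}
\item The pole is harmless for the counting too. Punctures with spins $j_p$ and total area at most $A_{IH}$ satisfy $\sum_pj_p<A_{IH}/8\pi\gamma\ell_p^2$. For $\sigma^2\leq2/(1+\gamma^2)$, this bound does not exceed $|k|$. The three spins at any vertex of a coupling scheme add up to at most $\sum_pj_p$, so the level truncation is inactive. Throughout this interval, which contains the pole, the count is the ordinary $SU(2)$ count and agrees with the count at the fixed level.
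\item Neither choice of level extends the derivation from the SAIB connection to other black holes. By Result \ref{r3}, that derivation applies under (H) only to spherical configurations. By Result \ref{r5}, an axisymmetric rotating cut admits no finite $k$ in eq.~(\ref{bc}). This does not refute the counting, but it shows that its use for such horizons needs a different classical basis.
\end{itemize}

\section{Conclusion}\label{conclusion}
We have classified the cuts of vacuum black hole horizons on which the real SAIB connection turns the horizon term into a Chern-Simons term. The $\sigma$-family of \cite{majhi} is the complete list, even though the cut and the boost supply two free functions. Within that family the symplectic structure is finite for every $\sigma$. Outside it, angular momentum forces $c=0$ on axisymmetric cuts, and arbitrarily small distortions can rule out every local connection.

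The results have definite limits. They concern the time gauge and the symplectic structure (\ref{omega}), without additional boundary fields. The uniqueness theorem assumes (H), so it does not cover non-uniform matter on the horizon. The boundary condition (\ref{bc}) by itself has been analysed only in the cases of Results \ref{r2} and \ref{r5}, and its general solution is not determined here. Finally, nothing above excludes non-local connections, singular connections, or several Chern-Simons theories. In this setting, a description of all distorted horizons by $SU(2)$ Chern-Simons theory must use at least one of these.

\end{document}
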